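# Emergent times from arbitrary boundary slices

Claude

*Autonomous unpublished manuscript*

**Abstract.** At large $N$, the single-trace operators below a time slice on one boundary of an eternal AdS black hole define a half-sided modular translation, which serves as an infalling time. Existing explicit constructions use slices of constant boundary time. We determine this translation for every slice $t=f(x)$, for a scalar field on a static warped-product black hole in any dimension. Its generator is a weighted null energy on the horizon, and the weight is an explicit nonlinear transform of $f$. The proof assumes neither a subregion duality nor analyticity of the metric. We classify the resulting times, find the exact parameter at which an algebra crosses the horizon, and show that all these times commute. Commutativity is a nontrivial property of the boundary theory: in a class of deformed spectral functions, it holds exactly when the logarithm of the deformation is causal.

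## I. Introduction

The Hamiltonians of the two boundaries of an eternal black hole [1] move operators only within the exterior regions. Leutheusser and Liu [2] found another evolution in the large $N$ theory, one that moves operators through the horizon. Let $\mathcal Y_R$ be the single-trace algebra of the right boundary, and let $\mathcal N$ be the subalgebra generated at $t<0$. The difference of their modular Hamiltonians is a positive operator $2\pi G$, and $G$ generates an infalling time. To compute it, they assumed that the thermofield double is cyclic for $\mathcal N$ and proposed a bulk dual for $\mathcal N$.

They also observed that every slice $t=f(x)$ should define a time of its own, with a generator $G_f$, and left these times undetermined. Their method requires the evolution to be diagonal in spatial momentum, which fails when $f$ is not constant.

The case of constant $f$ is now well understood. Gesteau and Liu [3] gave conditions on the spectral function under which the inclusion is proper. Lashkari, Leung, Moosa and Ouseph [4] computed the modular data for AdS$_2$. Cui and Liu [5] expressed the flow for general black holes through the Jost function and used it to probe the singularity. Their generators commute with the spatial momentum.

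Two other lines of work bear on general $f$.

- Bulk duals of general boundary regions were proposed in [6]. Engelhardt and Liu [7] derived them for compact causally convex regions, taking as input the timelike tube theorem [8] applied at the conformal boundary. For free fields, the role of unique continuation from that boundary was identified in [9].
- In the bulk, modular Hamiltonians of cuts of a null surface are integrals of the null energy [10–13].

These results suggest that $G_f$ is some null energy on the horizon. To my knowledge it has not been determined.

In this paper we prove that, in units where $\beta=2\pi$,

$$
G_f=\int_\Sigma dx\; e^{-F(x)}\int_{-\infty}^{\infty}dU\,T_{UU}(U,x),\qquad F(x)=\sup_{y\in\Sigma}\big[f(y)-b(|x-y|)\big]. \tag{1.1}
$$

Here $U$ is the Kruskal coordinate on the horizon $V=0$, and $b$ is the explicit delay function (2.7). For BTZ, $b=\log\cosh$. The slice need not be smooth, spacelike, or close to a constant one. Both $T_{UU}$ and $F$ can be built from the boundary spectral function. The case $f=0$ proves the two assumptions of [2].

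Equation (1.1) tells us which slices define the same time, and it shows that all the $G_f$ commute. Our second theorem shows that commutativity does not follow from locality, thermality and the existence of half-sided inclusions. It gives a necessary and sufficient condition for commutativity in a class of theories with no assumed bulk dual.

The proof of (1.1) uses the duality between density and unique continuation that is familiar in control theory, together with Tataru's theorem [14,15]. That theorem does not apply at the conformal boundary, where the wave equation is singular. Lemma 4 supplies the missing step.

The paper is organized as follows. Section II sets up the theory, and Section III proves (1.1). Section IV derives its consequences, and Section V works out the BTZ case. Section VI treats deformed spectral functions, and Section VII lists open questions. Two appendices contain estimates.

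**Conventions and notations.** We work at leading order in $1/N$ with one real scalar. The boundary is $\mathbb R\times\Sigma$, where $\Sigma$ is any complete connected Riemannian manifold of dimension $d-1\ge1$. Distance on $\Sigma$ is written $|x-y|$, and $Q=(-\nabla_\Sigma^2)^{1/2}$. Test functions are real, $\hat g(\omega)=\int dt\,e^{i\omega t}g(t)$, and $(\cdot,\cdot)$ is the inner product of $L^2(\mathbb R\times\Sigma)$. Self-adjoint operators are said to commute when their unitary groups do.

## II. Small excitations around the black hole

### A. Geometry and mode functions

The right exterior has the metric

$$
ds^2=r(z)^2\big[c(z)^2(-dt^2+dz^2)+d\Sigma^2\big],\qquad 0<z<\infty,
$$

with the boundary at $z=0$ and the horizon at $z=\infty$. Put $M=(0,\infty)\times\Sigma$, with measure $dz\,dx$. A scalar $\phi=r^{-(d-1)/2}\psi$ of mass $m$ obeys

$$
(\partial_t^2+L)\psi=0,\qquad L=-\partial_z^2+W(z)+c(z)^2Q^2, \tag{2.1}
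$$

where $W=m^2r^2c^2+r^{-(d-1)/2}\partial_z^2r^{(d-1)/2}$. We take $W$ and $c>0$ to be smooth and make three assumptions.

- **(A1) AdS boundary.** As $z\to0$, $c\to1$ and $W=(\nu^2-\frac14)z^{-2}+O(z^{-2+\delta})$, with $\nu,\delta>0$.
- **(A2) Nondegenerate horizon.** As $z\to\infty$, $W$ and $c^2$ are $O(e^{-2z})$.
- **(A3) Stability.** The solution $\varphi_0\sim z^{\nu+1/2}$ of $\varphi_0''=W\varphi_0$ is positive and unbounded.

The first two hold for the BTZ, AdS–Schwarzschild and nonextremal AdS–Reissner–Nordström black holes, with $\nu=\Delta-d/2$. For these geometries the third is automatic when $m^2\ge0$, because the static equation reads $(r^{d-1}\phi')'=m^2r^{d+1}c^2\phi$. We write $\bar c=\max_{z\ge0}c\ge1$.

By (A3), $w_0=\varphi_0\int_z^\infty\varphi_0^{-2}$ is a second positive static solution. It tends to a positive constant at the horizon and behaves as $z^{1/2-\nu}$ at the boundary. On $C_c^\infty(M)$,

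$$
\langle\psi,L\psi\rangle=\|\mathbf D\psi\|^2,\qquad \mathbf D\psi=\big(w_0\,\partial_z(\psi/w_0),\;c\nabla_\Sigma\psi\big). \tag{2.2}
$$

We take $L$ to be the Friedrichs extension, which is the standard quantization.

Replacing $Q$ by a number $q\ge0$ gives a half-line operator $L_q$. Let $\varphi(z;\omega,q)\sim z^{\nu+1/2}$ be the regular solution of $L_q\varphi=\omega^2\varphi$. Let $w(z;\omega,q)\sim e^{i\omega z}$ be the solution normalized at the horizon. The Jost function is $\mathfrak f(\omega,q)=w\varphi'-w'\varphi$. For real $\omega\ne0$ it satisfies $\mathfrak f(-\omega)=\overline{\mathfrak f(\omega)}\neq0$, and

$$
\frac{-2i\omega\,\varphi(z;\omega)}{\mathfrak f(\omega)}=w(z;-\omega)-\frac{\mathfrak f(-\omega)}{\mathfrak f(\omega)}\,w(z;\omega). \tag{2.3}
$$

The operator $L_q$ is nonnegative and has no eigenvalues, and its resolvent has kernel $\varphi(z_<)w(z_>)/\mathfrak f$. Stone's formula gives the usual eigenfunction expansion (see [16] for singular endpoints): the map $\psi\mapsto\int\varphi\,\psi\,dz$ is unitary onto $L^2\big(\mathbb R_+,\frac2\pi\omega^2|\mathfrak f|^{-2}d\omega\big)$ and turns $L_q$ into $\omega^2$.

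### B. Light cones and horizon cuts

Let dist be the distance on $\bar M=[0,\infty)\times\Sigma$ in the optical metric $dz^2+c^{-2}d\Sigma^2$. The past of a point $X=(t_0,\mathbf y)\in\mathbb R\times\bar M$ is

$$
I^-(X)=\{(t,\mathbf x):\ t<t_0-\operatorname{dist}(\mathbf y,\mathbf x)\}.
$$

The past horizon is reached as $z\to\infty$ at fixed $u=t+z$, and its Kruskal coordinate is $U=-e^{-u}$. The past light cone of $X$ meets it in the cut $u=F_X(x)$, where

$$
F_X(x)=\lim_{z\to\infty}\big[t_0+z-\operatorname{dist}(\mathbf y,(z,x))\big]. \tag{2.4}
$$

By the triangle inequality the bracket is nondecreasing in $z$, and $F_{X'}\le F_X$ for $X'\in I^-(X)$. Each $F_X$ is finite and continuous (Appendix B).

A **past region** is a nonempty open set $B$, either in the boundary or in the bulk exterior, that is mapped into itself by translations to earlier $t$. Its cut and its **profile** are

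$$
F_B=\sup_{X\in B}F_X,\qquad \alpha_B=e^{-F_B}\ge0. \tag{2.5}
$$

The past regions of the boundary are the sets $B_f=\{t<f(y)\}$, where $f:\Sigma\to[-\infty,\infty]$ is lower semicontinuous and not identically $-\infty$. We label them by $f$. Appendix B shows that

$$
F_f(x)=\sup_y\big[f(y)-b(|x-y|)\big], \tag{2.6}
$$

$$
b(\ell)=\sup_{0\le v\le1/\bar c}\big[v\ell-\tau(v)\big],\qquad \tau(v)=\int_0^\infty dz\,\Big(1-\sqrt{1-v^2c(z)^2}\Big). \tag{2.7}
$$

Since $b$ is 1-Lipschitz, $F_f$ is either 1-Lipschitz or identically $+\infty$.

### C. The GNS Hilbert space

Let $\Psi$ be the quantized field $\psi$. Its thermal two-point function, as an operator on $L^2(\Sigma)$, is

$$
\langle\Psi(t,z)\Psi(t',z')\rangle=\int\frac{d\omega}{2\pi}\,\frac{2\omega\,e^{-i\omega(t-t')}}{1-e^{-2\pi\omega}}\,\frac{\varphi(z;\omega,Q)\,\varphi(z';\omega,Q)}{|\mathfrak f(\omega,Q)|^2}. \tag{2.8}
$$

The single-trace operator $\mathcal O=\lim_{z\to0}\Psi/\varphi_0$ is the generalized free field with spectral function $\rho=2\omega/|\mathfrak f|^2$.

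We realize both fields in the Fock space over

$$
\mathfrak h=L^2(\mathbb R_+,\,p\,dp/\pi)\otimes L^2(\Sigma),
$$

with vacuum $\Omega$ and field operators $\Pi(g)$. A function $g(u,x)$ defines a vector of $\mathfrak h$ by $\int_{-\infty}^0dU\,e^{ipU}g$. The identity $dU\,dU'/(U-U')^2=du\,du'/\big(4\sinh^2\frac{u-u'}2\big)$ gives

$$
\langle\Pi(g_1)\Pi(g_2)\rangle=\int\frac{d\omega}{2\pi}\,\frac{2\omega}{1-e^{-2\pi\omega}}\,\langle\hat g_1(\omega),\hat g_2(\omega)\rangle_{L^2(\Sigma)}. \tag{2.9}
$$

For real $g$ the norm has weight $\omega\coth\pi\omega\asymp1+|\omega|$. The closure of the real test functions is therefore the real Sobolev space

$$
H=H^{1/2}\big(\mathbb R_u;L^2(\Sigma)\big)\subset\mathfrak h .
$$

For a test function $j(t,x)$ define

$$
\widehat{Sj}=\frac{1}{\mathfrak f(-\omega,Q)}\,\hat j,\qquad \widehat{S_zj}=\frac{\varphi(z;\omega,Q)}{\mathfrak f(-\omega,Q)}\,\hat j. \tag{2.10}
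$$

For a bulk test function put $Sj=\int dz\,S_zj(\cdot,z,\cdot)$. Comparing (2.8) with (2.9), we may set $\mathcal O(j)=\Pi(Sj)$ and $\Psi(j)=\Pi(Sj)$.

The next lemma shows that these maps are well defined. It is proved in Appendix A. Write $k=(\omega,q)$ and $\|j\|_n=\|(1+|t|)(1-\partial_t^2+Q^2)^nj\|_{L^2}$.

**Lemma 1.** *There are constants $z_0$, $C$, $n$ with the following properties.*

*(i) $\varphi$ is entire and even in $\omega$ and in $q$. For $z\le z_0$ and $k\in\mathbb C^2$, $\ |\varphi/\varphi_0-1|\le\cosh(\bar cz|k|)-1$.*

*(ii) For all $z>0$ and $q\ge0$, $\ \int_{\mathbb R}|\varphi/\mathfrak f|^2\,d\omega\le Cz$.*

*(iii) $\|Sj\|_H\le C\|j\|_n$ and $\|S_zj\|_H\le C\sqrt z\,\|j\|_n$. For $j\in C_c^\infty$, $S_zj/\varphi_0(z)\to Sj$ in $H$ as $z\to0$.*

For an open set $B$ in the boundary or in the bulk, let $H_B$ be the closure of $S\,C_c^\infty(B)$ in $H$. The algebra of $B$ is

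$$
\mathcal N_B=\{e^{i\Pi(g)}:g\in H_B\}''.
$$

Let $\mathcal Y_R$ be the algebra of $H$. Theorem 1 with $f\equiv+\infty$ shows that it is the algebra of the whole right boundary.

We use two standard results.

- The map from closed real subspaces to algebras is injective and preserves joins and intersections [17].
- $H$ is the half-line subspace of a chiral current with multiplicity space $L^2(\Sigma)$. Hence $\Omega$ is cyclic and separating for $\mathcal Y_R$. The modular unitary $\Delta_{\mathcal Y_R}^{-i\lambda}$ translates $u$ by $2\pi\lambda$, and the modular conjugation $J$ reflects $U$ [18].

The left boundary algebra is $J\mathcal Y_RJ=\mathcal Y_R'$.

### D. Review of half-sided modular translations

Suppose $\Omega$ is cyclic for $\mathcal N\subset\mathcal Y_R$, and translations to earlier time map $\mathcal N$ into itself. Then there is a unique $G\ge0$ such that [19]

$$
\Delta_{\mathcal Y_R}^{-i\lambda}\Delta_{\mathcal N}^{i\lambda}=\exp\big[-i(e^{-2\pi\lambda}-1)G\big]. \tag{2.11}
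$$

The emergent time evolution is $A\mapsto e^{isG}Ae^{-isG}$.

Horizon cuts give examples, as in [10–13]. For a real measurable function $\alpha$ on $\Sigma$, let $P[\alpha]$ be the second quantization of multiplication by $p\,\alpha(x)$. This is our definition of $\int dx\,\alpha\int dU\,T_{UU}$. It generates the shift $U\to U+s\alpha(x)$. Put

$$
H(\alpha)=e^{-ip\alpha}H,\qquad\mathcal A(\alpha)=e^{-iP[\alpha]}\,\mathcal Y_R\,e^{iP[\alpha]}.
$$

The subspace $H(\alpha)$ is the direct integral over $x$ of the subspaces of the half-lines $U<-\alpha(x)$. These decrease strictly as $\alpha(x)$ grows. Hence

$$
\mathcal A(\alpha_1)\subset\mathcal A(\alpha_2)\iff\alpha_1\ge\alpha_2\ \text{a.e.},\qquad J\mathcal A(\alpha)J=\mathcal A(-\alpha)'. \tag{2.12}
$$

Joins and intersections correspond to the pointwise minimum and maximum of profiles.

An element of $H^{1/2}(\mathbb R)$ supported in a closed half-line is a limit of test functions supported in its interior. So for $\alpha=e^{-F}\ge0$,

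$$
H(\alpha)=\{g\in H:\ g=0\text{ a.e. on }u>F(x)\}. \tag{2.13}
$$

Finally, $\Delta_{\mathcal A(\alpha)}=e^{-iP[\alpha]}\Delta_{\mathcal Y_R}e^{iP[\alpha]}$, and conjugation by $\Delta_{\mathcal Y_R}^{-i\lambda}$ multiplies $P[\alpha]$ by $e^{-2\pi\lambda}$. Thus for $\alpha\ge0$ the algebra $\mathcal A(\alpha)$ satisfies (2.11) with $G=P[\alpha]$.

## III. The emergent time of a general slice

**Theorem 1.** *Assume (A1)–(A3). For every past region $B$, in the boundary or in the bulk,*

$$
\mathcal N_B=\mathcal A(\alpha_B).
$$

*In particular, $\Omega$ is cyclic for $\mathcal N_B$, the inclusion $\mathcal N_B\subset\mathcal Y_R$ is half-sided modular, and its generator is $G_B=P[\alpha_B]$. For $B=\{t<f(y)\}$ this is (1.1), and the inclusion is proper exactly when $F_f$ is finite.*

By Section II D it suffices to prove $H_B=H(\alpha_B)$. We test both inclusions against classical solutions.

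### A. Solutions with given horizon data

Call a real function $\mu(u,x)$ **time-smooth** if it and all its $u$-derivatives lie in $L^2$. A prime on $\mu$ denotes $\partial_u$. Define

$$
\psi_\mu(t,z)=\int\frac{d\omega}{2\pi}\,e^{-i\omega t}\,\frac{-2i\omega\,\varphi(z;\omega,Q)}{\mathfrak f(\omega,Q)}\,\hat\mu(\omega).
$$

The eigenfunction expansion gives

$$
\|\psi_\mu(t)\|_{L^2(M)}\le\sqrt2\,\|\mu\|_{L^2},\qquad \partial_t\psi_\mu=\psi_{\mu'},\qquad L\psi_\mu=-\psi_{\mu''}.
$$

So $\psi_\mu$ solves (2.1) and lies in the domain of every power of $L$. It is smooth by elliptic regularity. By Lemma 1(ii) the defining integral converges at each fixed $z$, and Plancherel's theorem gives

$$
\int dt\,dx\;\psi_\mu(t,z,x)\,j(t,x)=2\,(\mu',S_zj). \tag{3.1}
$$

**Lemma 2.** *Let $\mu_t(z,x)=\mu(t+z,x)$. Then $\|\psi_\mu(t)-\mu_t\|_{L^2(M)}\to0$ as $t\to-\infty$.*

*Proof.* Both terms are bounded by a multiple of $\|\mu\|_{L^2}$, uniformly in $t$. We may therefore assume that $\mu$ has compact spectral support in $(\omega,q)$, away from $\omega=0$. On that support (2.3) equals

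$$
e^{-i\omega z}-\frac{\mathfrak f(-\omega)}{\mathfrak f(\omega)}\,e^{i\omega z}+O(e^{-2z}),
$$

uniformly for $z>0$. Hence $\psi_\mu=\mu(t+z,x)+\tilde\mu(t-z,x)+\mathcal R$, where $\tilde\mu\in L^2$ and both $\mathcal R$ and $\partial_t\mathcal R$ lie in $L^2(\mathbb R\times M)$. The last two terms tend to zero in $L^2(M)$ as $t\to-\infty$. ∎

### B. Horizon support of an operator

**Lemma 3.** *If a bulk or boundary test function $j$ is supported in $I^-(X)$, then $Sj=0$ on $u>F_X(x)$.*

*Proof.* Let $X=(t_0,\mathbf y)$. Take $\mu\in C_c^\infty(\{u>F_X\})$ and write $\psi=\psi_\mu$. The function $\zeta=t_0-\operatorname{dist}(\mathbf y,\cdot)$ satisfies $|\boldsymbol\partial\zeta|\le1$ a.e., where $\boldsymbol\partial=(\partial_z,c\nabla_\Sigma)$.

Let $\theta$ be smooth and nondecreasing, with $\theta$ and $\theta'$ bounded, and vanishing exactly on $(-\infty,0]$. Consider

$$
\mathcal E(t)=\int_M\theta(\zeta-t)\,\big(\dot\psi^2+|\mathbf D\psi|^2\big).
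$$

Multiplication by $\theta(\zeta-t)$ preserves the form domain of $L$, and $\mathbf D(\theta\dot\psi)=\theta\,\mathbf D\dot\psi+\theta'\dot\psi\,\boldsymbol\partial\zeta$. So (2.1) and (2.2) give

$$
\dot{\mathcal E}=-\int_M\theta'\,\big(\dot\psi^2+|\mathbf D\psi|^2+2\dot\psi\,\boldsymbol\partial\zeta\cdot\mathbf D\psi\big)\le0 .
$$

For very negative $t$, $\mu_t$ lies in $C_c^\infty(M)$. On its support $t+z>F_X(x)\ge\zeta+z$, so $\theta(\zeta-t)=0$ there. Lemma 2 applied to $\mu'$ gives $\|\dot\psi-\dot\mu_t\|\to0$. Since $L\psi$ and $L\mu_t$ stay bounded in $L^2$, we also have

$$
\|\mathbf D(\psi-\mu_t)\|^2\le\|\psi-\mu_t\|\,\|L\psi-L\mu_t\|\to0 .
$$

Thus $\mathcal E(-\infty)=0$, and so $\mathcal E\equiv0$. In particular $\psi_{\mu'}=\dot\psi$ vanishes in $I^-(X)$.

By (3.1), $(\mu'',Sj)=0$. For a boundary test function we obtain this by applying (3.1) at small $z$ and using Lemma 1(iii). Since $\mu$ was arbitrary, $Sj$ is affine in $u$ on $u>F_X(x)$. It is square integrable, so it vanishes there. ∎

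### C. Unique continuation from the conformal boundary

Formally, $\Psi(z)=\varphi(z;\omega,Q)\,\mathcal O$. This multiplier grows exponentially at large spacelike momentum, which is why the usual smearing function diverges (see Sec. VIII C of [2]). We regulate it with a Gaussian. The regulated kernel need not converge as the regulator is removed, but its tail does tend to zero, and that is enough.

**Lemma 4.** *Let $B$ be an open subset of the boundary. Let $\mu$ be time-smooth, with $(\mu',Sj)=0$ for all $j\in C_c^\infty(B)$. Then $\psi_\mu$ vanishes in a neighborhood of $B$ in $\mathbb R\times\bar M$.*

*Proof.* Give $\mathbb R\times\Sigma$ the Riemannian product metric. Around a point of $B$, choose a ball of radius $4R$ contained in $B$. Let $\chi\in C_c^\infty(B)$ equal 1 on the concentric ball of radius $3R$, and let $j$ be supported in the ball of radius $R$. Fix $z\le z_0$ with $\sigma:=\bar cz\le R/2$, and put

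$$
j_\epsilon=\varphi(z;\omega,Q)\,e^{-\epsilon(\omega^2+Q^2)}j .
$$

Then $Sj_\epsilon\to S_zj$ in $L^2$ as $\epsilon\to0$.

Following [20], we express the multiplier through the wave group on $\Sigma$. Since $\varphi$ is even in $q$,

$$
j_\epsilon(t)=\int_{\mathbb R^2}d^2a\;\kappa_\epsilon(a)\,\cos(a_1Q)\,j(t-a_0),\qquad
\kappa_\epsilon(a)=\int\frac{d^2k}{(2\pi)^2}\,e^{-ik\cdot a-\epsilon k\cdot k}\,\varphi(z;k).
$$

By finite propagation speed on $\Sigma$, the function $\cos(a_1Q)\,j(t-a_0)$ is supported within distance $|a|$ of $\operatorname{supp}j$. Its $\|\cdot\|_n$ norm is at most $(1+|a|)\|j\|_n$. Multiplication by $\chi$ is bounded in this norm, by interior elliptic estimates. Hence

$$
\|(1-\chi)j_\epsilon\|_n\le C\int_{|a|\ge2R}d^2a\,(1+|a|)\,|\kappa_\epsilon(a)| . \tag{3.2}
$$

Lemma 1(i) gives $|\varphi(z;k)|\le\varphi_0(z)e^{\sigma|k|}$ on $\mathbb C^2$. Shift the contour by $k\to k-ia/2\epsilon$ and use $\sigma|k|\le\epsilon|k|^2/2+\sigma^2/2\epsilon$. For $|a|\ge4\sigma$ this yields

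$$
|\kappa_\epsilon(a)|\le\frac C\epsilon\exp\Big[-\frac{|a|^2-2\sigma|a|-2\sigma^2}{4\epsilon}\Big]\le\frac C\epsilon\,e^{-|a|^2/16\epsilon}.
$$

Since $2R\ge4\sigma$, the right side of (3.2) tends to zero. By Lemma 1(iii), $S\big((1-\chi)j_\epsilon\big)\to0$.

On the other hand $\chi j_\epsilon\in C_c^\infty(B)$, so $(\mu',S(\chi j_\epsilon))=0$. It follows that $(\mu',S_zj)=0$. By (3.1), $\psi_\mu$ vanishes over the ball of radius $R$ for all $z\le\min(z_0,R/2\bar c)$. ∎

### D. Proof of Theorem 1

We use Tataru's theorem [14] in the following form ([15], Theorem 3.21 and the accompanying remark on first-order terms).

> On a smooth connected Riemannian manifold, let $\psi\in H^1_{\rm loc}$ solve the wave equation with smooth, time-independent lower-order terms. Let $\mathbf x_0,\mathbf x_1$ be interior points and let $T>\operatorname{dist}(\mathbf x_0,\mathbf x_1)$. If $\psi$ vanishes on $(t_1-T,t_1+T)\times O$ for some neighborhood $O$ of $\mathbf x_0$, then $\psi$ vanishes near $(t_1,\mathbf x_1)$.

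Equation (2.1) has this form for the optical metric on $M$.

**The inclusion $H_B\subset H(\alpha_B)$.** Since $B$ is open, it is covered by the sets $I^-(X)$ with $X\in B$. A partition of unity and Lemma 3 show that $Sj=0$ on $u>F_B$ for every $j\in C_c^\infty(B)$. Now use (2.13).

**The reverse inclusion.** Let $\Phi$ be a continuous real linear functional on $H$ that vanishes on $H_B$. By the Hahn–Banach theorem, it suffices to show that $\Phi$ vanishes on $H(\alpha_B)$.

*Step 1: smoothing.* Let $\delta_i$ be a smooth approximate identity in time, compactly supported in $t<0$. Then $\Phi(\delta_i*g)=(\mu,g)$ for a time-smooth function $\mu$ that depends on $i$. The map $S$ commutes with time translations, and $C_c^\infty(B)$ is stable under $\partial_t$ and under convolution with $\delta_i$. Therefore $(\mu',Sj)=0$ for all $j\in C_c^\infty(B)$.

*Step 2: $\psi_\mu$ vanishes near $B$.* For a bulk region this is (3.1). For a boundary region it is Lemma 4.

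*Step 3: $\psi_\mu$ vanishes in the past of $B$.* Let $X=(t_0,\mathbf y)\in B$, and let $(t_1,\mathbf x_1)$ be a bulk point of $I^-(X)$. Choose $T$ with $\operatorname{dist}(\mathbf y,\mathbf x_1)<T<t_0-t_1$. The compact segment $[t_1-T,t_1+T]\times\{\mathbf y\}$ lies in $B$, so $\psi_\mu$ vanishes in a tube around it. Apply Tataru's theorem with an interior point $\mathbf x_0$ close to $\mathbf y$. It gives $\psi_\mu=0$ near $(t_1,\mathbf x_1)$.

*Step 4: return to the horizon.* Let $K$ be a compact subset of $\{u<F_X(x)\}$. By Dini's theorem the limit (2.4) is locally uniform. So for very negative $t$, every point $(t,z,x)$ with $(t+z,x)\in K$ lies in $I^-(X)$. By Step 3 and Lemma 2,

$$
\|\mu\|_{L^2(K)}\le\|\psi_\mu(t)-\mu_t\|_{L^2(M)}\to0 .
$$

The open sets $\{u<F_X\}$ with $X\in B$ cover $\{u<F_B\}$, so $\mu=0$ a.e. there.

By (2.13), $\Phi(\delta_i*g)=(\mu,g)=0$ for every $g\in H(\alpha_B)$. Letting $i\to\infty$ gives $\Phi(g)=0$. ∎

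Time reversal gives the corresponding theorem for regions $t>f(x)$ and the horizon $U=0$.

## IV. Physical implications

Throughout this section $F_f$ is finite.

### A. Bulk duals and the classification of times

Define

$$
\mathcal W_f=\operatorname{int}\{X\in\mathbb R\times\bar M:\ F_X\le F_f\}.
$$

Its boundary part is $\{t<\bar f(y)\}$, where

$$
\bar f(y)=\inf_x\big[F_f(x)+b(|x-y|)\big]\ \ge\ f(y). \tag{4.1}
$$

**Corollary 1.** *The algebra $\mathcal N_f$ equals the algebra of the bulk past of $B_f$, and also the algebra of the bulk part of $\mathcal W_f$. An open bulk or boundary set $O$ satisfies $\mathcal N_O\subset\mathcal N_f$ exactly when $O\subset\mathcal W_f$. Two slices define the same time exactly when they have the same envelope $\bar f$.*

*Proof.* Both bulk sets are past regions whose points satisfy $F_X\le F_f$. Their closures contain $B_f$, and $F_X(x)$ is continuous in $X$. So both have cut $F_f$, and Theorem 1 gives the first claim.

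The algebra $\mathcal N_f$ is stable under translations to earlier time. In the second claim we may therefore replace $O$ by the past region it sweeps out. By Theorem 1 and (2.12), the inclusion then means $F_O\le F_f$ a.e. This holds everywhere, because $F_O$ is lower semicontinuous and $F_f$ is continuous.

Finally, $G_f$ determines $F_f$, which determines $\bar f$, and $F_{\bar f}=F_f$. ∎

For $f=0$ we find $F_f=0$ and $\mathcal W_f=\{U<-1\}$. This is the dual proposed in [2]. In general $\bar f$ can exceed $f$, and then the operators below a slice generate some local operators above it. This is the focusing effect described in [7].

### B. The transformation in boundary terms

Every ingredient of $G_f$ is fixed by $\rho$. The Jost function is analytic in the closed upper half plane. It has no zeros there, by positivity of $L_q$ and (A3), and it behaves as a positive multiple of $(-i\omega)^{1/2-\nu}$ at infinity. Cauchy's theorem gives the familiar dispersion relation

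$$
\arg\mathfrak f(\omega,q)=\frac\omega\pi\,\mathrm{P}\!\int_0^\infty d\omega'\,\frac{\log[\rho(\omega',q)/2\omega']}{\omega'^2-\omega^2}.
$$

So $\rho$ determines $S$, and with it the horizon field $\Pi$. By Theorem 1, $F_f$ is the upper edge of the union of the supports of the functions $Sj$, for $j\in C_c^\infty(B_f)$.

For an explicit kernel, let $\Sigma$ be compact, with real orthonormal harmonics $QY_l=q_lY_l$. Put $\mathcal O_l(\omega)=\int dt\,dx\,e^{i\omega t}\,Y_l\,\mathcal O$. Let $\mathfrak g=2\Gamma(1-i\omega)/\mathfrak f$ be the spectral amplitude of [5].

For $s<0$ the flow increases $-U$ by $a=-s\,\alpha_f(x)>0$. In the frequency basis this shift has the kernel

$$
\int_a^\infty d\xi\;\xi^{-i\omega'-1-0}(\xi-a)^{i\omega}=a^{i(\omega-\omega')}\,\frac{\Gamma(1+i\omega)\,\Gamma(i(\omega'-\omega)+0)}{\Gamma(1+i\omega')}.
$$

Conjugating by $S$ gives, in the sense of distributions,

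$$
\begin{aligned}
e^{isG_f}\mathcal O_l(\omega)e^{-isG_f}=\sum_{l'}\int\frac{d\omega'}{2\pi}\,&\frac{\mathfrak g(\omega,q_l)}{\mathfrak g(\omega',q_{l'})}\,\Gamma(i(\omega-\omega')+0)\,(-s)^{-i(\omega-\omega')}\\
&\times\Big[\int_\Sigma Y_lY_{l'}\,e^{i(\omega-\omega')F_f}\Big]\,\mathcal O_{l'}(\omega').
\end{aligned}\tag{4.2}
$$

For $f=0$ the bracket is $\delta_{ll'}$, and we recover the transformation of [2,5]. All dependence on the slice is in this bracket.

### C. Crossing the horizon and left-right commutators

**Corollary 2.** *Let $B_1,B_2$ be past regions, and put $\mathcal N_{B_1}(s)=e^{isG_f}\mathcal N_{B_1}e^{-isG_f}$. Then*

$$
\mathcal N_{B_1}(s)\subset\mathcal Y_R\iff s\le\inf_x\frac{\alpha_{B_1}(x)}{\alpha_f(x)}, \tag{4.3}
$$

$$
[\mathcal N_{B_1}(s),\,J\mathcal N_{B_2}J]=0\iff s\le\inf_x\frac{\alpha_{B_1}(x)+\alpha_{B_2}(x)}{\alpha_f(x)}. \tag{4.4}
$$

*Proof.* By Theorem 1, $\mathcal N_{B_1}(s)=\mathcal A(\alpha_{B_1}-s\alpha_f)$. Apply (2.12). Both ratios are upper semicontinuous, so their essential infima equal their infima. ∎

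Take $f=0$ and let $B_i$ be the past of a point $X_i=(t_i,z_i,y_i)$. The profile $\alpha_{B_i}$ has its minimum $e^{-t_i-z_i}=|U_i|$ at $x=y_i$. So (4.3) reproduces the critical value $s_0=|U_1|$ of [2].

In [2] the left-right commutator was shown to vanish for $s<|U_1|+|U_2|$. Equation (4.4) gives the exact threshold for the algebras, including its dependence on transverse separation.

### D. Emergent symmetries

**Corollary 3.** *All the generators $G_B$ commute. For $\chi\in C_c^\infty(\Sigma)$,*

$$
e^{-iP[\chi]}=\operatorname*{s-lim}_{\epsilon\to0}\;e^{-iG_0/\epsilon}\,e^{iG_{\epsilon\chi}/\epsilon}. \tag{4.5}
$$

*Proof.* The one-particle generators $p\,\alpha_B(x)$ are multiplication operators, so they commute.

If $f$ has Lipschitz constant $v\le1/\bar c$, then (2.6) and (2.7) give $f\le F_f\le f+\tau(v)$. Since $\tau(v)=O(v^2)$, we have $(1-\alpha_{\epsilon\chi})/\epsilon\to\chi$ uniformly. This gives (4.5) on $\mathfrak h$, and hence on Fock space. ∎

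Thus every compactly supported horizon supertranslation is a limit of products of boundary modular flows.

## V. An example: the BTZ black hole

For BTZ, $c=\operatorname{sech}z$, and (A3) holds for all $\Delta>1$. From (2.7),

$$
\tau'(v)=\int_0^\infty\frac{v\operatorname{sech}^2z\;dz}{\sqrt{1-v^2\operatorname{sech}^2z}}=\operatorname{artanh}v .
$$

Hence $b(\ell)=\log\cosh\ell$, and

$$
\alpha_f(x)=\inf_{y\in\mathbb R}\;e^{-f(y)}\cosh(x-y). \tag{5.1}
$$

On a circle, $f$ is extended periodically. We can now describe the set of emergent times completely.

**Proposition.** *A positive continuous function $\alpha$ is the profile of a boundary past region if and only if $\alpha''\le\alpha$ as a distribution.*

*Proof.* Put $\lambda=\tanh x$ and $\alpha=a(\lambda)\cosh x$. Then $\alpha''\le\alpha$ says that $a$ is concave on $(-1,1)$. We have

$$
\frac{e^{-t}\cosh(x-y)}{\cosh x}=e^{-t}\cosh y\,(1-\lambda\tanh y).
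$$

As $(t,y)$ varies, these are exactly the affine functions of $\lambda$ that are strictly positive on $[-1,1]$. An infimum of such functions is concave, which proves necessity.

Conversely, let $a$ be positive and concave. Each supporting line of $a$, raised by any $\epsilon>0$, is strictly positive on $[-1,1]$. So $a$ is the infimum of the functions of this family that lie above it. Therefore (5.1) holds with $e^{-f(y)}=\sup_x\alpha(x)/\cosh(x-y)$. This $f$ is Lipschitz, and it is periodic if $\alpha$ is. ∎

The proposition and (5.1) have three consequences.

1. Equation (4.1) reads $e^{\bar f(y)}=\inf_xe^{F_f(x)}\cosh(x-y)$, which has the form (5.1). So a smooth slice equals its envelope exactly when $f''+f'^2\le1$.

2. If the profiles of two slices cross transversally, their maximum has a convex corner and violates $\alpha''\le\alpha$. The intersection of the two algebras then has an emergent time, but it is not the algebra of any boundary region.

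3. Take $\Sigma=\mathbb R$, $f=0$, and the pasts of two boundary points. The threshold (4.4) is
$$
s=\sqrt{U_1^2+U_2^2+2|U_1U_2|\cosh(y_1-y_2)}.
$$
It exceeds $|U_1|+|U_2|$ whenever $y_1\ne y_2$.

## VI. Commuting times for deformed spectral functions

Commutativity of the $G_f$ can be stated without any bulk. We now ask what it requires of a spectral function.

Take $\Sigma=\mathbb R^{d-1}$ and a black brane with $\bar c=1$, such as BTZ or planar AdS–Schwarzschild. Deform its spectral function to

$$
\tilde\rho=e^{\hat\gamma}\rho , \tag{6.1}
$$

where $\hat\gamma$ is the spacetime Fourier transform of a real even function $\gamma\in L^1(\mathbb R^d)$. We assume no bulk description for $\tilde\rho$.

Let $T(a)$ be the unitary translation of $(u,x)$ by $a=(a^0,\vec a)$ on $\mathfrak h$, and put $\eta=\int d^da\,\gamma(a)T(a)$. The thermal generalized free field with spectral function $\tilde\rho$ is $\Pi(e^{\eta/2}Sj)$. The operator $e^{\eta/2}$ is bounded and invertible, commutes with translations, and maps $H$ onto $H$.

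By Theorem 1, the region $t<f$ now has the subspace $e^{\eta/2}H(\alpha_f)$. This subspace is cyclic, and it is proper when $F_f$ is finite. So each slice still defines an emergent time, with a generator $\tilde G_f$.

**Theorem 2.** *The following are equivalent.*

*(a) All the $\tilde G_f$ commute.*

*(b) The generators of the flat slices $f(y)=v\cdot y$, $|v|<1$, commute.*

*(c) $\gamma(a)=0$ for almost every spacelike $a$.*

*When these hold, $\tilde G_f=\mathcal V\,P[\alpha_f]\,\mathcal V^\dagger$ for a single unitary $\mathcal V$ independent of $f$.*

*Proof.* Clearly (a) implies (b).

*Flat slices.* By (2.6) and Legendre duality, the flat slice $v$ has cut $v\cdot x+\tau(|v|)$. Let $\alpha_v$ be its profile, and put $g_v=p\,\alpha_v$ and $\ell_v(a)=a^0-v\cdot\vec a$. Then $T(a)g_vT(a)^{-1}=e^{-\ell_v(a)}g_v$, or equivalently

$$
g_v^{i\lambda}\,T(a)\,g_v^{-i\lambda}=e^{i\lambda\ell_v(a)}\,T(a). \tag{6.2}
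$$

Split $\eta/2=Z_v+\eta_v$, where

$$
Z_v=\frac12\int d^da\,\operatorname{sgn}\ell_v(a)\,\gamma(a)T(a),\qquad \eta_v=\int_{\ell_v<0}d^da\,\gamma(a)T(a).
$$

Translations with $\ell_v<0$ map $H(\alpha_v)$ into itself. So do $e^{\pm\eta_v}$, and therefore

$$
e^{\eta/2}H(\alpha_v)=e^{Z_v}H(\alpha_v). \tag{6.3}
$$

Since $\gamma$ is real and even, $e^{Z_v}$ is a unitary that maps $H$ onto $H$. It carries the modular operators of the old inclusion to those of the new one. The new one-particle generator is thus $e^{Z_v}g_ve^{-Z_v}$.

*(c) implies (a).* Under (c), $\eta_0$ contains only translations in the past light cone. These map every $H(\alpha_f)$ into itself, because $F_f$ is 1-Lipschitz or identically infinite. The argument for (6.3) gives $e^{\eta/2}H(\alpha_f)=e^{Z_0}H(\alpha_f)$ for every $f$. Take $\mathcal V$ to be the second quantization of $e^{Z_0}$, and apply Corollary 3.

*(b) implies (c).* Put $Z=Z_v-Z_{-v}$. By (b), $g_{-v}^{i}$ commutes with $e^Zg_v^{i\lambda}e^{-Z}$. It also commutes with $g_v^{-i\lambda}$. Hence it commutes with their product $e^{Z(\lambda)}$, where

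$$
Z(\lambda)=Z-g_v^{i\lambda}Zg_v^{-i\lambda}.
$$

Here we used that all integrals of translations commute. By (6.2) and dominated convergence, $\|Z(\lambda)\|\to0$ as $\lambda\to0$. For small $\lambda\ne0$ we may take the logarithm, so $g_{-v}^i$ commutes with $Z(\lambda)$. By (6.2) this says

$$
\int d^da\,\big(1-e^{i\ell_{-v}(a)}\big)\big(1-e^{i\lambda\ell_v(a)}\big)\big(\operatorname{sgn}\ell_v(a)-\operatorname{sgn}\ell_{-v}(a)\big)\,\gamma(a)\,T(a)=0 .
$$

The joint spectrum of the translations is all of $\mathbb R^d$, so the scalar integrand vanishes a.e. Its first two factors vanish only on null sets. Thus $\gamma=0$ a.e. on the set $|a^0|<|v\cdot\vec a|$. As $v$ runs over the rational points of the open unit ball, these sets cover all spacelike vectors. ∎

Theorem 2 has a precedent in prediction theory. For stationary random fields on $\mathbb Z^2$, commutation of half-plane projections is characterized by an outer factorization of the spectral density [21].

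**A local theory with noncommuting times.** Let $\mathcal O_\Delta$ and $\mathcal O_{\Delta+2}$ be independent fields for BTZ on the line, with $\Delta>1$. Their spectral functions have the form [2]

$$
\rho_\Delta\propto\sinh\pi\omega\,\Big|\Gamma\Big(\tfrac{\Delta+i(\omega+q)}2\Big)\Gamma\Big(\tfrac{\Delta+i(\omega-q)}2\Big)\Big|^2 .
$$

The ratio $\rho_\Delta/\rho_{\Delta+2}$ is proportional to $[(\Delta^2+(\omega+q)^2)(\Delta^2+(\omega-q)^2)]^{-1}$. It is the Fourier transform of the strictly positive integrable function

$$
\gamma_0(t,x)\propto e^{-\Delta(|t+x|+|t-x|)/2}.
$$

Consider the theory generated by the single operator $\mathcal O_{\Delta+2}+\sqrt\epsilon\,\mathcal O_\Delta$. Its spectral function is $(1+\epsilon\hat\gamma_0)\rho_{\Delta+2}$. For small $\epsilon>0$ the series for the logarithm converges in the convolution algebra $L^1$. So (6.1) holds with $\gamma=\epsilon\gamma_0+O(\epsilon^2)$, and (c) fails.

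This field is thermal and commutes at spacelike separation. Its half-line algebras are proper, so it has a stringy horizon in the sense of [3]. Nevertheless, its emergent times do not all commute. Commutativity is therefore a strictly finer test of a local horizon than the existence of half-sided inclusions.

## VII. Conclusions and discussions

For a free scalar on the black holes of Section II, we have determined the emergent time of every past region, in the boundary or in the bulk. Each time is a horizon supertranslation whose profile is read off from light rays. The times commute, and for the spectral functions (6.1) this property is equivalent to causality of $\log(\tilde\rho/\rho)$.

Several questions are not settled here.

1. The proof uses separation of the radial variable. Rotating black holes, and fields with gauge constraints, would need further arguments.

2. Theorem 2 covers deformations with $\gamma\in L^1$. A criterion for arbitrary $\rho$ would allow commutativity to be tested at finite 't Hooft coupling.

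3. Correlators evolved by $G_0$ detect the singularity [5]. Equation (4.2) allows the same probe to be deformed near a single horizon generator.

4. Our results hold at leading order in $1/N$. We do not know whether the times still commute at higher orders.

## Appendix A: Estimates on the mode functions

We prove Lemma 1.

**(i)** The ratio $h=\varphi/\varphi_0$ solves

$$
h(z)=1+\int_0^z\frac{dz_1}{\varphi_0(z_1)^2}\int_0^{z_1}dz_2\;\varphi_0(z_2)^2\,\big(c(z_2)^2q^2-\omega^2\big)\,h(z_2).
$$

Choose $z_0$ so that $\varphi_0$ is increasing on $(0,z_0]$. For $z\le z_0$, the $i$-th term of the iteration is a polynomial in $\omega^2$ and $q^2$ bounded by $(\bar cz|k|)^{2i}/(2i)!$. Summing gives the bound. Analyticity and evenness extend to all $z$ through the differential equation.

**(ii)** For $\psi\in C_c^\infty(0,\infty)$, write $\psi(z)=w_0(z)\int_0^z(\psi/w_0)'$. The Cauchy–Schwarz inequality and (2.2) give

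$$
|\psi(z)|^2\le w_0(z)^2\Big(\int_0^zw_0^{-2}\Big)\langle\psi,L_q\psi\rangle\le Cz\,\langle\psi,L_q\psi\rangle .
$$

The constant does not depend on $q$, and the inequality extends to the form domain. Apply it to

$$
\psi(\cdot)=\frac2\pi\int_{\omega_1}^{\omega_2}d\omega\;\frac{\varphi(\cdot\,;\omega,q)\,\varphi(z;\omega,q)}{|\mathfrak f(\omega,q)|^2},\qquad 0<\omega_1<\omega_2 .
$$

By the eigenfunction expansion, both $\psi(z)$ and $\langle\psi,L_q\psi\rangle$ equal $I=\frac2\pi\int_{\omega_1}^{\omega_2}|\varphi(z)/\mathfrak f|^2d\omega$. Hence $I\le Cz$. Let $\omega_1\to0$ and $\omega_2\to\infty$.

**(iii)** Apply (ii) at $z=\min(z_0,1/2\bar c)/(1+R+q)$. By (i), $\varphi\ge\varphi_0/2$ at this point for $|\omega|\le R$. Thus

$$
\int_{-R}^R\frac{d\omega}{|\mathfrak f(\omega,q)|^2}\le C(1+R+q)^{2\nu}. \tag{A.1}
$$

This averaged bound is all we need. We use no pointwise bound on $1/\mathfrak f$, which can have high narrow peaks when null geodesics are trapped.

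By the spectral theorem, represent $Q$ as multiplication by a function $q(\xi)$ on a space $L^2(d\xi)$. Then

$$
|\hat j(\omega,\xi)|\le(1+|k|^2)^{-n}A_n(\xi),\qquad A_n(\xi)=\int dt\,\big|(1-\partial_t^2+Q^2)^nj(t,\xi)\big|,
$$

and $\|A_n\|_{L^2}\le C\|j\|_n$ by Cauchy–Schwarz in $t$. Therefore

$$
\|Sj\|_H^2\le C\|j\|_n^2\,\sup_q\int d\omega\,\frac{(1+|\omega|)(1+|k|^2)^{-2n}}{|\mathfrak f(\omega,q)|^2}.
$$

Decompose the integral into dyadic shells in $1+|k|$. By (A.1) the supremum is finite when $4n>2\nu+1$. The bound on $S_z$ follows in the same way from (ii).

For the limit $z\to0$, split the spectral integral at $|k|=1/z$. On $|k|\le1/z$, part (i) shows that $\varphi/\varphi_0$ is bounded and tends to 1, so dominated convergence applies. On $|k|>1/z$, part (ii) bounds the contribution to $\|S_zj/\varphi_0\|_H^2$ by $Cz^{4n-1-2\nu}\|j\|_n^2$, which tends to zero. ∎

## Appendix B: The delay function

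The optical length of a path is $\int\sqrt{dz^2+d\ell^2/c^2}$, where $d\ell$ is arclength on $\Sigma$. Replacing its projection to $\Sigma$ by a minimizing geodesic does not increase the length. So the distance from $(z_1,y)$ to $(z,x)$ depends on $x$ and $y$ only through $\ell=|x-y|$.

This distance is at least $z-z_1$. It is nondecreasing in $\ell$, with slope at most $1/c(z_1)$, because extra transverse distance can be covered at depth $z_1$. Hence $F_X$ is finite and Lipschitz.

Now take $z_1=0$, and let $b(\ell)=\lim_{z\to\infty}[\operatorname{dist}((0,y),(z,x))-z]$. We show that $b$ is given by (2.7). For $0\le v\le1/\bar c$, the Cauchy–Schwarz inequality gives

$$
\sqrt{dz^2+d\ell^2/c^2}\ \ge\ \sqrt{1-v^2c^2}\;|dz|+v\,d\ell . \tag{B.1}
$$

Integrating, we find $b(\ell)\ge v\ell-\tau(v)$.

For $v<1/\bar c$, equality holds in (B.1) along the ray $d\ell/dz=vc^2/\sqrt{1-v^2c^2}$. This ray covers a total transverse distance $\tau'(v)$. Any remaining distance can be covered at a maximum of $c$, at cost $1/\bar c$ per unit length. So whenever $\tau'(v)\le\ell$,

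$$
b(\ell)\le v\tau'(v)-\tau(v)+\frac{\ell-\tau'(v)}{\bar c}.
$$

Choose $v$ with $\tau'(v)=\ell$ if there is one, and otherwise let $v\uparrow1/\bar c$. In both cases the upper and lower bounds agree. This proves (2.7), and (2.6) follows from (2.4) and (2.5).
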